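\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sixj}{\left\{\begin{matrix} a&b&c\\ d&e&f\end{matrix}\right\}}
\newcommand{\ksixj}{\left\{\begin{matrix} ka&kb&kc\\ kd&ke&kf\end{matrix}\right\}}

\title{Classical $6j$--symbols and the closing of a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ponzano and Regge predicted, and Roberts proved, that a classical
$6j$--symbol with large labels is governed by the volume and dihedral
angles of a Euclidean tetrahedron. We give a short elementary proof. The
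binomial theorem turns the symbol into the integral of a $k$th power over
a three-dimensional torus. The inequality of the means bounds the
integrand in terms of a matrix in $SU(2)$, which records whether three
faces of the tetrahedron close up around their common vertex. If they
cannot close, the symbol decays exponentially. If they can, Laplace's
method gives the formula, with its sign and an error term.
\end{abstract}

\section{Introduction}

Label the edges of a tetrahedron by natural numbers $a,b,c,d,e,f$, so that
the faces carry the triples $(a,b,c)$, $(c,d,e)$, $(e,f,a)$, $(f,d,b)$. The
labelling is \emph{admissible} if each triple has even sum and satisfies
the weak triangle inequalities. Reading the label $a$ as the
$(a+1)$--dimensional irreducible representation of $SU(2)$, one then has an
invariant tensor for each face. The normalised contraction of these four
tensors is the \emph{classical $6j$--symbol}.

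The labels can also be read as the edge lengths of a metric tetrahedron
$\tau$. It is called \emph{Euclidean}, \emph{flat} or \emph{Minkowskian}
according as the Gram determinant of the three edges at a vertex is
positive, zero or negative. In the first case $\tau$ is a genuine
tetrahedron in $\R^3$. We then write $V$ for its volume and $\theta_a$ for
its exterior dihedral angle at the edge $a$.

\begin{theorem}[Asymptotic formula]\label{t:main}
Fix an admissible labelling, and let $k\to\infty$ through the natural
numbers. If $\tau$ is Euclidean then
\begin{equation}\label{e:form}
\ksixj=\sqrt{\frac{2}{3\pi Vk^3}}\,
\cos\left\{\sum(ka+1)\frac{\theta_a}{2}+\frac{\pi}{4}\right\}+O(k^{-5/2}),
\end{equation}
the sum running over the six edges. If $\tau$ is Minkowskian then the
symbol is $O(\rho^k)$ for some $\rho<1$.
\end{theorem}

The formula goes back to Ponzano and Regge \cite{PR}, and Schulten and
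Gordon \cite{SG} derived it by a WKB argument. Roberts \cite{Ro} proved the
theorem by geometric quantization, taking the overall sign from numerical
evidence, and Charles \cite{Ch} proved the formula again with Toeplitz
operators. The square of the symbol was treated by group integrals in
\cite{BS,FL}. The most elementary derivation known to us, and the closest
to ours, is Gurau's \cite{Gu}. He applies Stirling's formula and a saddle
point approximation to Racah's alternating sum, without proving that the
saddle points control the sum.

We also begin with Racah's sum, but we rewrite it exactly as an integral
of $F^k$ over a torus. The rest follows from one inequality, of the form
\[ |F|^{2/s_0}\le 1-(\text{positive function})\cdot(2+\tr g), \]
where $s_0$ is a positive integer and $g\in SU(2)$ is the holonomy around a
vertex of $\tau$. This inequality gives the exponential decay, locates the
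maxima of $|F|$, shows that they are non-degenerate, and identifies their
coordinates in terms of dihedral angles. No contour has to be moved. Apart
from the exact evaluations quoted in subsection \ref{s:def}, we use only
Stirling's formula for $n!$ and Laplace's method.

Section 2 derives the integral and section 3 contains the geometry. The
theorem is proved in section 4. Section 5 compares the argument with
earlier ones and records what it borrows from them.

Throughout, $(j,l,m)$ is a cyclic permutation of $(1,2,3)$, the index $r$
runs over $0,1,2,3$, and $0^0=1$. A tetrahedron with a zero label is flat,
so we assume that all labels are positive. Degenerate faces are allowed.

\section{The $6j$--symbol as an integral}

\subsection{Combinatorial definition}\label{s:def}

Put $(a_1,a_2,a_3)=(a,b,c)$ and $(d_1,d_2,d_3)=(d,e,f)$. The $a_j$ bound
the \emph{base}, the $d_j$ meet at the \emph{apex}, and $a_j$ is opposite
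to $d_j$. The four faces and the three skew quadrilaterals of $\tau$ have
integer semiperimeters
\[ s_0=\tfrac12(a_1+a_2+a_3),\qquad s_j=\tfrac12(a_j+d_l+d_m),\qquad
p_j=\tfrac12(a_l+a_m+d_l+d_m), \]
and $\sum s_r=\sum p_j$. A \emph{corner} of a face is its semiperimeter
minus one of its sides. The twelve corners are exactly the twelve
differences $p_j-s_r$:
\[ p_j-s_j=s_0-a_j,\quad p_j-s_0=s_j-a_j,\quad
p_j-s_l=s_m-d_j,\quad p_j-s_m=s_l-d_j. \]
We write $n_j=p_j-s_j$ for the corners of the base, so $n_1+n_2+n_3=s_0$.

As in \cite[section 2.1]{Ro}, the $6j$--symbol is the evaluation of the
tetrahedral spin network, divided by the square roots of the absolute
values of the four theta networks attached to the faces. These evaluations
are classical; see \cite{KL} or \cite[section 2.2]{GV}. The theta network
of a face with semiperimeter $s$ and corners $c_1,c_2,c_3$ has absolute
value $(s+1)!\,c_1!\,c_2!\,c_3!$ divided by the factorials of the three
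sides. The tetrahedral network equals
\[ \Sigma=\sum_{z=\max s_r}^{\min p_j}
\frac{(-1)^z\,(z+1)!}{\prod_r(z-s_r)!\,\prod_j(p_j-z)!}, \]
multiplied by the factorials of the twelve corners and divided by those of
the six labels. Together they give Racah's formula \cite{Ra}:
\begin{equation}\label{e:racah}
\sixj=\Delta_0\Delta_1\Delta_2\Delta_3\,\Sigma,\qquad\text{where for each face}\quad
\Delta=\sqrt{\frac{c_1!\,c_2!\,c_3!}{(s+1)!}}.
\end{equation}

For each face let $\Delta(k)$ be the value of $\Delta$ when the labels are
multiplied by $k$, and put
\[ \mu=\sqrt{\frac{c_1^{c_1}c_2^{c_2}c_3^{c_3}}{s^s}},\qquad
\kappa=\left(\frac{c_1c_2c_3}{s^3}\right)^{1/4},\qquad
\delta(k)=\frac{\Delta(k)}{\mu^k}. \]
By Stirling's formula, $\delta(k)$ and $1/\delta(k)$ grow at most
polynomially, and
\begin{equation}\label{e:stirling}
\delta(k)=\sqrt{2\pi}\,\kappa+O(1/k)\qquad\text{if the face is non-degenerate.}
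\end{equation}

\subsection{Integral formula}

Define non-negative numbers $u_r,v_r$ by
\begin{align*}
u_0^2&=s_1s_2s_3, & v_0^2&=(s_1-a_1)(s_2-a_2)(s_3-a_3),\\
u_j^2&=s_j(s_l-d_m)(s_m-d_l), & v_j^2&=(s_j-a_j)(s_l-d_j)(s_m-d_j).
\end{align*}
For $\psi=(\psi_1,\psi_2,\psi_3)$ in the torus $\T=(\R/2\pi\Z)^3$, put
$\sigma=\psi_1+\psi_2+\psi_3$ and
\[ X_0=u_0+v_0e^{-i\sigma},\qquad X_j=v_j+u_je^{i\psi_j},\qquad
F=\frac{(-1)^{s_0}}{\mu_0}\prod_j e^{i(s_j-s_0)\psi_j}
\left(\frac{X_j}{X_0}\right)^{n_j}. \]
Since $u_0>v_0$, the function $X_0$ has no zeros.

\begin{lemma}\label{l:int}
For every $k\ge1$,
\[ \ksixj=\frac{\delta_1(k)\delta_2(k)\delta_3(k)}{\delta_0(k)}\cdot
\frac1{(2\pi)^3}\int_\T F^k\,\frac{u_0^2}{X_0^2}\,d\psi. \]
\end{lemma}

\begin{proof}
Multiplying the labels by $k$ replaces $F$ and $\mu_r$ by their $k$th
powers and leaves $u_0/X_0$ unchanged, so we may take $k=1$. Then the
integrand is $1/\mu_0$ times the product of the four binomial series
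\begin{align*}
e^{is_j\psi_j}X_j^{n_j}&=\sum_{z=s_j}^{p_j}\binom{n_j}{z-s_j}
u_j^{z-s_j}v_j^{p_j-z}\,e^{iz\psi_j}\qquad(j=1,2,3),\\
(-1)^{s_0}e^{-is_0\sigma}\frac{u_0^2}{X_0^{s_0+2}}&=\sum_{z\ge s_0}(-1)^z
\binom{z+1}{s_0+1}v_0^{z-s_0}u_0^{-z}\,e^{-iz\sigma}.
\end{align*}
Averaging over $\T$ keeps the terms in which all four indices $z$ agree.
In such a term the signed binomial coefficients multiply to $\Delta_0^2$
times the $z$th term of $\Sigma$, and
\[ v_0^{z-s_0}u_0^{-z}\prod_j u_j^{z-s_j}v_j^{p_j-z}=\mu_1\mu_2\mu_3. \]
Indeed, in the square of the left side, $s_j$ has exponent $-s_j$. Each
corner $p_j-s_r$ with $r\ne j$ occurs once in $v_j^2$ and once in $u_r^2$
(in $v_0^2$ if $r=0$), so its exponent is $(p_j-z)+(z-s_r)=p_j-s_r$.
The average is therefore $\Delta_0^2\,\Sigma\,\mu_1\mu_2\mu_3/\mu_0$, and
the lemma follows from \eqref{e:racah}.
\end{proof}

\section{Geometry of the tetrahedron}

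\subsection{Holonomy around the apex}

Let $\phi_j\in[0,\pi]$ be the angle at the apex in the $j$th face, between
the edges $d_l$ and $d_m$, and let $D=d_1d_2d_3$. The half-angle formulae
\[ s_j(s_j-a_j)=d_ld_m\cos^2\tfrac{\phi_j}2,\qquad
(s_j-d_l)(s_j-d_m)=d_ld_m\sin^2\tfrac{\phi_j}2 \]
give
\begin{equation}\label{e:uv}
u_0v_0=D\cos\tfrac{\phi_1}2\cos\tfrac{\phi_2}2\cos\tfrac{\phi_3}2,\qquad
u_jv_j=D\cos\tfrac{\phi_j}2\sin\tfrac{\phi_l}2\sin\tfrac{\phi_m}2.
\end{equation}
Put $t_j=\psi_l+\psi_m$, and define $g\colon\T\to SU(2)$ by
\begin{gather*}
g=R(\phi_1)\,T(t_3)\,R(\phi_2)\,T(t_1)\,R(\phi_3)\,T(t_2),\\
R(\phi)=\begin{pmatrix}\cos\frac\phi2&-\sin\frac\phi2\\[2pt]
\sin\frac\phi2&\cos\frac\phi2\end{pmatrix},\qquad
T(t)=\begin{pmatrix}e^{it/2}&0\\0&e^{-it/2}\end{pmatrix}.
\end{gather*}
This is well defined, since adding $2\pi$ to one $\psi_j$ negates two
factors. Note that $2+\tr g\ge0$, with equality only when $g=-1$.

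\begin{lemma}\label{l:key}
$\;|X_0|^2-|X_1|^2-|X_2|^2-|X_3|^2=D\,(2+\tr g)$.
\end{lemma}

\begin{proof}
The trace of a product of three $2\times2$ matrices is a sum of eight
terms. For $g$ they combine, by \eqref{e:uv}, to
\begin{equation}\label{e:trace}
D\tr g=2u_0v_0\cos\sigma-2\sum_j u_jv_j\cos\psi_j.
\end{equation}
These are the non-constant terms of $|X_0|^2-\sum|X_j|^2$. The constant
term is also such a trace:
\[ u_0^2+v_0^2-\sum_j(u_j^2+v_j^2)=\tr N_1N_2N_3,\qquad
N_j=\begin{pmatrix}s_j&-(s_j-d_l)\\ s_j-d_m&s_j-a_j\end{pmatrix}. \]
Each $N_j$ has the eigenvector $(1,1)$ with eigenvalue $d_l$, and has trace
$d_l+d_m$. So the three matrices are simultaneously triangular, with
diagonals $(d_l,d_m)$, and $\tr N_1N_2N_3=2D$.
\end{proof}

\begin{lemma}\label{l:close}
If $\tau$ is Minkowskian then $g$ is nowhere $-1$. If $\tau$ is Euclidean
then $g=-1$ at no more than two points of $\T$. At such a point
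$(t_1,t_2,t_3)\equiv\pm(\theta_{d_1},\theta_{d_2},\theta_{d_3})$ modulo
$2\pi$, and $2+\tr g$ has a non-degenerate minimum.
\end{lemma}

\begin{proof}
In $SO(3)$, the matrix $T(t)$ is the rotation through $t$ about a fixed
unit vector, and $R(\phi)$ is the rotation through $\phi$ about a
perpendicular axis. Thus $g$ describes a walk on the unit sphere: go
straight for a distance $\phi_1$, turn through $t_3$, go $\phi_2$, turn
through $t_1$, go $\phi_3$, turn through $t_2$. Let $P_j$ be the point at
which the turn $t_j$ is made.

If $g=-1$, the walk returns to its initial position and direction. Hence
$P_l\cdot P_m=\cos\phi_j$, and $0,d_1P_1,d_2P_2,d_3P_3$ are the vertices of
a copy of $\tau$ in $\R^3$. This is impossible if $\tau$ is Minkowskian.

If $\tau$ is Euclidean, the walk goes round the non-degenerate spherical
triangle $P_1P_2P_3$, whose exterior angles are the $\theta_{d_j}$. This
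gives the congruence. The map $\psi\mapsto(t_1,t_2,t_3)$ of tori has kernel
$\{0,(\pi,\pi,\pi)\}$, and translation by $(\pi,\pi,\pi)$ negates $\tr g$ by
\eqref{e:trace}. So each sign in the congruence accounts for at most one
point.

Finally, $(\partial g/\partial t_j)g^{-1}$ is the infinitesimal rotation
about $P_j$, and the $P_j$ are linearly independent. So $g$ is a local
diffeomorphism at the point, and $2+\tr$ has a non-degenerate minimum at
$-1\in SU(2)$.
\end{proof}

\subsection{A quadratic polynomial and the volume}

For the rest of this section $\tau$ is Euclidean, so all corners are
positive. Following Gurau \cite{Gu}, consider
\[ q(x)=\prod_r(x-s_r)-x\prod_j(x-p_j)=Ax^2-Bx+C. \]
The cubic term cancels because $\sum s_r=\sum p_j$, and
$A=\frac12(\sum p_j^2-\sum s_r^2)=\frac12\sum a_jd_j>0$. Substitution gives
\begin{equation}\label{e:values}
q(0)=s_0u_0^2,\qquad q(s_0)=s_0v_0^2,\qquad q(s_j)=n_ju_j^2,\qquad
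q(p_j)=n_jv_j^2.
\end{equation}

\begin{lemma}\label{l:disc}
$\;4AC-B^2=9V^2$.
\end{lemma}

\begin{proof}
By \eqref{e:values}, $C=s_0u_0^2$ and $B=As_0+u_0^2-v_0^2$, so
\[ 4AC-B^2=4u_0^2v_0^2-(u_0^2+v_0^2-As_0)^2. \]
Both $4(u_0^2+v_0^2)-\prod(d_l+d_m)$ and $4As_0-\sum a_j^2d_j$ expand to
$\sum a_la_m(d_l+d_m)$. Hence
\[ 4(u_0^2+v_0^2-As_0)=2D+\sum d_j(d_l^2+d_m^2-a_j^2)
=2D\Bigl(1+\sum\cos\phi_j\Bigr). \]
Together with \eqref{e:uv} this gives
\begin{align*}
4(4AC-B^2)&=D^2\Bigl(2\prod(1+\cos\phi_j)-\bigl(1+\sum\cos\phi_j\bigr)^2\Bigr)\\
&=D^2\Bigl(1-\sum\cos^2\phi_j+2\prod\cos\phi_j\Bigr),
\end{align*}
which is the Gram determinant $36V^2$ of the edges at the apex.
\end{proof}

So $q$ has a root $w$ in the upper half-plane, and
\begin{equation}\label{e:w}
q'(w)=3iV,\qquad q(x)=A|x-w|^2\quad(x\in\R),\qquad
\prod_r(w-s_r)=-w\prod_j(p_j-w).
\end{equation}

\subsection{The dihedral angles}

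Define angles in $(0,\pi)$ by
\[ \omega=\arg w,\qquad\alpha_r=\arg(w-s_r),\qquad\beta_j=-\arg(p_j-w). \]
Put $\alpha=\sum\alpha_r$ and $\psi^*_j=\alpha_j+\beta_j$. Then
$0<\psi_j^*<\pi$, since $\alpha_j$ and $\beta_j$ are two angles of the
triangle with vertices $s_j,p_j,w$.

\begin{lemma}\label{l:angles}
We have $g(\pm\psi^*)=-1$, and at $\psi^*$
\begin{equation}\label{e:X}
X_j=\frac{n_jv_j}{p_j-w}=\sqrt{An_j}\,e^{i\beta_j},\qquad
X_0=\frac{s_0u_0}{w}=\sqrt{As_0}\,e^{-i\omega}.
\end{equation}
Moreover $\alpha+\sum\beta_j=\pi+\omega$ and $0<\alpha<\pi$. Summing over
the six edges,
\begin{equation}\label{e:sums}
\tfrac12\sum a\theta_a=\sum s_r\alpha_r+\sum p_j\beta_j,\qquad
\tfrac12\sum\theta_a=2\pi+2\omega-\tfrac12\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma^*=\sum\psi_j^*$. The last equation of \eqref{e:w} gives
$\sigma^*\equiv\pi+\omega-\alpha_0$ modulo $2\pi$. Comparing arguments, and
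moduli by \eqref{e:values} and \eqref{e:w}, we find
\begin{equation}\label{e:xi}
\frac{u_j}{v_j}e^{i\psi^*_j}=\frac{w-s_j}{p_j-w},\qquad
\frac{v_0}{u_0}e^{-i\sigma^*}=\frac{s_0-w}{w}.
\end{equation}
Adding $1$ to each side gives \eqref{e:X}. In particular
$|X_0|^2=\sum|X_j|^2$ at $\psi^*$, so $\tr g(\psi^*)=-2$ by lemma
\ref{l:key}. The trace is even in $\psi$, so $g(\pm\psi^*)=-1$.

At most one $\psi_j^*$ is obtuse. Otherwise, adding $\pi$ to two obtuse
ones would lower the trace \eqref{e:trace} below $-2$. Hence
$0<\sigma^*<2\pi$. As $0<\omega<\alpha_0<\pi$, the congruence above is an
equality, $\sigma^*=\pi+\omega-\alpha_0<\pi$. This says that
$\alpha+\sum\beta_j=\pi+\omega$. Next,
\[ q(p_1)=(s_0-a_1)(s_1-a_1)(s_2-d_1)(s_3-d_1)<s_0s_1s_2s_3=q(0), \]
so $|p_1-w|<|w|$. In the triangle with vertices $0,p_1,w$ this means
$\omega<\beta_1$, whence $\alpha<\pi$.

Since $\sigma^*<\pi$, each $t_j$ lies in $(0,\pi)$ at $\psi^*$, and lemma
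\ref{l:close} gives
\[ \theta_{d_j}=\psi^*_l+\psi^*_m=\alpha_l+\alpha_m+\beta_l+\beta_m. \]
In words, the dihedral angle at an edge through the apex is the sum of the
$\alpha$'s of the two faces and the $\beta$'s of the two quadrilaterals
containing that edge. But $q$ and $w$ do not depend on which vertex is
called the apex, so the rule holds at all six edges. This gives the first
formula of \eqref{e:sums}. It also gives
$\sum\theta_a=3\alpha+4\sum\beta_j=4(\pi+\omega)-\alpha$, which is the second.
\end{proof}

\section{Asymptotics of $6j$--symbols}

\subsection{Localisation of the integral}

Apply the inequality of the arithmetic and geometric means with weights
$n_j/s_0$, omitting any that vanish. By lemma \ref{l:key},
\begin{equation}\label{e:bound}
|F|^{2/s_0}=\prod_j\left(\frac{s_0|X_j|^2}{n_j|X_0|^2}\right)^{n_j/s_0}
\le\sum_j\frac{|X_j|^2}{|X_0|^2}=1-\frac{D\,(2+\tr g)}{|X_0|^2}.
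\end{equation}

If $\tau$ is Minkowskian, lemma \ref{l:close} and the compactness of $\T$
give $\max|F|<1$. The factor in front of the integral in lemma \ref{l:int}
grows at most polynomially, so the symbol decays exponentially. This proves
the second part of theorem \ref{t:main}.

From now on $\tau$ is Euclidean. By lemmas \ref{l:close} and
\ref{l:angles}, $g=-1$ exactly at the two distinct points $\pm\psi^*$, so
$|F|<1$ elsewhere. At $\psi^*$, equation \eqref{e:X} gives $|F|=1$, and the
argument of $F$ is
\[ \pi s_0+\sum(s_j-s_0)(\alpha_j+\beta_j)+\sum n_j(\beta_j+\omega)
=s_0(\pi+\omega-\sigma^*)+\sum(s_j\alpha_j+p_j\beta_j). \]
Since $\pi+\omega-\sigma^*=\alpha_0$, we get from \eqref{e:sums} that
\begin{equation}\label{e:value}
F(\psi^*)=\exp\Bigl(\tfrac i2\sum a\theta_a\Bigr).
\end{equation}
By \eqref{e:bound} and lemma \ref{l:close}, $-\log|F|$ is at least a
positive multiple of $|\psi-\psi^*|^2$ near $\psi^*$. So the Hessian matrix
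$H$ of $-\log F$ at $\psi^*$ has positive definite real part.

We use Laplace's method in its standard form
\cite[theorem 7.7.5 and section 3.4]{Ho}. Let $F$ and $\chi$ be smooth
functions on $\T$, with $|F|<1$ except at finitely many points. Suppose that
at each of these points $|F|=1$, $dF=0$, and the Hessian $H$ of $-\log F$
has positive definite real part. Then, summing over these points,
\begin{equation}\label{e:laplace}
\int_\T F^k\chi\,d\psi=\left(\frac{2\pi}k\right)^{3/2}
\left(\sum\frac{F^k\chi}{\sqrt{\det H}}+O(1/k)\right).
\end{equation}
The eigenvalues of $H$ lie in the open right half-plane, and
$\sqrt{\det H}$ is the product of their principal square roots.

\subsection{The Hessian}

Put $\xi_j=(u_j/v_j)e^{i\psi_j}$ and $\xi_0=(v_0/u_0)e^{-i\sigma}$. Then
\[ \frac1i\,\frac{\partial\log F}{\partial\psi_j}
=s_j-s_0+\frac{n_j\xi_j}{1+\xi_j}+\frac{s_0\xi_0}{1+\xi_0}. \]
At $\psi^*$, by \eqref{e:xi}, this is $s_j-s_0+(w-s_j)+(s_0-w)=0$, so
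$dF=0$ there. Differentiating again gives $H=\diag(h_1,h_2,h_3)+h_0J$, where
every entry of $J$ is $1$ and
\[ h_j=\frac{n_j\xi_j}{(1+\xi_j)^2}=\frac{(w-s_j)(p_j-w)}{n_j},\qquad
h_0=-\frac{s_0\xi_0}{(1+\xi_0)^2}=\frac{w(w-s_0)}{s_0}. \]
Let $\Pi=\prod_r(w-s_r)$, which is also $w\prod_j(w-p_j)$. Then
\[ \prod_rh_r=-\frac{\Pi^2}{s_0n_1n_2n_3},\qquad
\sum_r\frac1{h_r}=\sum_r\frac1{w-s_r}-\frac1w-\sum_j\frac1{w-p_j}
=\frac{q'(w)}{\Pi}. \]
The determinant of $H$ is the product of these two expressions, so by
\eqref{e:w}
\[ \det H=\frac{-3iV\,\Pi}{s_0n_1n_2n_3}. \]
The arguments of the three eigenvalues of $H$ have their sum in
$(-\frac{3\pi}2,\frac{3\pi}2)$. This sum is congruent modulo $2\pi$ to
$\alpha-\frac\pi2\in(-\frac\pi2,\frac\pi2)$, and so is equal to it.
Therefore
\begin{equation}\label{e:hess}
\frac1{\sqrt{\det H}}=\sqrt{\frac{s_0n_1n_2n_3}{3V|\Pi|}}\;
e^{i(\pi/4-\alpha/2)}.
\end{equation}

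\subsection{Collecting the factors}

Apply \eqref{e:laplace} with $\chi=u_0^2/X_0^2$ to the integral of lemma
\ref{l:int}. Replacing $\psi$ by $-\psi$ conjugates $F$ and $\chi$, so the
hypotheses hold at $-\psi^*$ too, and the two points make conjugate
contributions. By \eqref{e:X} we have $\chi(\psi^*)=w^2/s_0^2$, and by
definition $\sqrt{s_0n_1n_2n_3}/s_0^2=\kappa_0^2$. So, by
\eqref{e:stirling}, \eqref{e:value} and \eqref{e:hess}, the contribution of
$\psi^*$ to the $6j$--symbol is
\[ \frac1{\sqrt{6\pi Vk^3}}\cdot
\frac{\kappa_0\kappa_1\kappa_2\kappa_3\,|w|^2}{|\Pi|^{1/2}}\cdot
\exp i\left\{\frac k2\sum a\theta_a+2\omega-\frac\alpha2+\frac\pi4\right\}
+O(k^{-5/2}). \]
The middle factor is $1$, because \eqref{e:w} gives
\[ \frac{|\Pi|^2}{|w|^8}=\frac{\prod_rq(s_r)}{q(0)^4}
=\frac{\prod_{j,r}(p_j-s_r)}{\prod_rs_r^3}
=(\kappa_0\kappa_1\kappa_2\kappa_3)^4. \]
By \eqref{e:sums}, the phase is congruent modulo $2\pi$ to
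$\sum(ka+1)\theta_a/2+\pi/4$. Twice the real part of the contribution is
thus the right side of \eqref{e:form}, and theorem \ref{t:main} is proved.
\qed

\section{Further remarks}

\subsection{Comparison with earlier work}

Roberts \cite{Ro} also localises an exact integral by a pointwise bound on
its integrand. His integral lives on a $24$--dimensional K\"ahler manifold,
and the bound comes from moment maps. Most of his work goes into the
resulting $18\times18$ Hessian and the phases. Here the bound is
\eqref{e:bound}, the Hessian is a $3\times3$ diagonal matrix plus a matrix
of rank one, and the sign comes from the inequality $\alpha<\pi$.

The polynomial $q$ is Gurau's saddle point equation. The relation of its
discriminant to the volume, the appearance of $q'(w)$ in the second
derivative, and the expression of a dihedral angle as a sum of four
arguments are all found in \cite{Gu}; we have given our own proofs. In
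\cite{Gu} the alternating sum is replaced by an integral as if it were a
Riemann sum, and no contour is given on which the complex saddle points
dominate. The modulus and phase at those points are identified by long
computations which are not displayed, and the Minkowskian case is only
indicated. Lemmas \ref{l:int}, \ref{l:key} and \ref{l:close} replace all of
these steps. We have not found lemma \ref{l:key} or the bound
\eqref{e:bound} in the literature.

The integral of lemma \ref{l:int} is what remains of Cauchy's formula for
the Schwinger--Bargmann generating function \cite{Ba} once the three
variables of the base have been removed. Choosing a torus on which the
saddle points are maxima is the usual strategy of analytic combinatorics
\cite{PW}. Our radii correspond to the moduli of the poles of the
generating function found by Bonzom and Livine \cite{BL}, who obtained them
from the Ponzano--Regge formula and read them as zeros of an Ising
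partition function. Lis \cite{Li} proved their formula for planar graphs
using flat $SU(2)$ connections. This link with the Ising model suggested
looking for an inequality such as \eqref{e:bound}. Lemma \ref{l:angles} is
closely related to Rudenko's theorem \cite{Ru} that the perimeters and the
exponentiated solid angles of a tetrahedron form projectively equivalent
configurations. None of the results mentioned in this subsection is assumed
in the proof.

\subsection{Further questions}

1.\quad Lemma \ref{l:int} and the bound \eqref{e:bound} remain true for flat
tetrahedra with positive labels, about which theorem \ref{t:main} is
silent. Do they lead to an equally short proof of the Airy-type asymptotics
\cite{PR,SG} near that case?

\smallskip\noindent
2.\quad Is there a version of lemma \ref{l:key} for quantum $6j$--symbols,
with the apex angles of a spherical tetrahedron?

\end{document}
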